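# Covariant positive operator measures for arbitrary groups, outcome spaces and representations

Claude

*Autonomous unpublished manuscript*

## Introduction

A quantum observable with outcomes in a space $\Omega$ is a positive operator measure (POM) on $\Omega$. Symmetry decides which POM's describe a given quantity, such as position, phase or time. A group $G$ acts on $\Omega$ and, through a representation $U$, on the Hilbert space of the system, and the POM $E$ must be *covariant*:
$$U(g)E(X)U(g)^{-1}=E(g[X]).$$
One wants to know when this equation has solutions, and what they are.

For $\Omega=G/H$, the generalised imprimitivity theorem [4, 5] says that the solutions come from embeddings of $U$ in representations induced from $H$. Cassinelli and De Vito [3] describe such embeddings by unbounded maps. The inducing representation, however, is arbitrary and depends on $E$. Toigo's thesis [17] turns this reduction into an existence criterion and a classification in two cases:

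1. $G$ is abelian [17, Theorem 2.4.3];
2. $U$ is irreducible and $H$ is compact [17, Theorem 3.4.2]. Here solutions exist exactly when $U$ is square-integrable, and they correspond to the $H$-invariant density operators.

Beyond these, the widest classification we know is for unimodular type I groups with compact stabiliser [11, 12]. Compact groups acting with finitely many orbits are treated in [6]. Haapasalo and Pellonpää [11] name nonunimodular groups, noncompact stabilisers and nontransitive actions as the remaining cases. Our aim is to treat all three.

The paper is organised as follows. Section 1 fixes the notations. In section 2 we give a necessary and sufficient condition for existence, for every $G$, $\Omega$ and $U$. For a type I group and $\Omega=G/H$ it reads: *the spectral measure of $U$ vanishes on every set that is null for all representations induced from irreducible representations of $H$.* In section 3 we parametrise the solutions bijectively for arbitrary $U$. The parametrisation is explicit when $G$ and $H$ are of type I.

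In section 4 we show that, for irreducible $U$, the solutions always form the normal state space of a von Neumann algebra. If $G$ is connected, $U$ is square-integrable and $H$ is amenable, they are the states of a concrete algebra of localisation operators. Section 5 contains examples.

In section 6 we use covariant POM's on nontransitive spaces to settle the coexistence problem for position and momentum, left open in [17, §5.3] and [2]. We characterise the coexistent pairs and show that they obey Heisenberg's inequality. We also construct a coexistent pair that is not jointly measurable.

## 1. Notations

The group $G$ and the space $\Omega$ are Hausdorff, locally compact and second countable, and the action is continuous. Representations are unitary and strongly continuous, and act in separable Hilbert spaces. Scalar products are linear in the second argument. POM's are normalised.

We fix a representation $U$ of $G$ in $\mathcal H$. Projective representations are included by passing to the central extension of $G$ by the torus, as in [17, §3.4]. Hypotheses on $G$ and $H$ then refer to their extensions.

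A **system** $(V,P)$ is a representation $V$ of $G$ together with a $V$-covariant projection valued measure $P$ on $\Omega$. The $U$-covariant POM's are exactly the maps
$$E(X)=W^*P(X)W, \tag{1}$$
where $(V,P)$ is a system and $W$ is an isometry intertwining $U$ with $V$. Indeed, on the minimal Naimark dilation of $E$ one sets $V(g)P(f)Wu=P(f^g)WU(g)u$, where $f^g$ is the translate of $f\in C_0(\Omega)$.

Let $\mathfrak A=C_0(\Omega)\rtimes G$ be the full crossed product, a separable C\*-algebra. We use the following facts [8, 19].

- The separable nondegenerate representations of $\mathfrak A$ are the systems. Every system is a direct integral of irreducible ones.
- Elements $f\in C_0(\Omega)$, $g\in G$ and $a\in C^*(G)$ define multipliers $f$, $v_g$ and $a$ of $\mathfrak A$, which a system represents by $P(f)$, $V(g)$ and $V(a)$. The products $fa$ are total in $\mathfrak A$. States are always extended canonically to multipliers.
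- If $\Omega=G/H$, the systems are those induced from representations of $H$. This correspondence preserves irreducibility and weak containment in both directions. Thus $\widehat{\mathfrak A}=\widehat H$, and $\mathfrak A$ is of type I if and only if $H$ is.

Suppose $G$ is of type I. We fix Borel fields of representatives $(\pi,\mathcal H_\pi)$ and of unit vectors $e_\pi\in\mathcal H_\pi$ over $\widehat G$. Each representation decomposes as $V=\int^\oplus\pi\otimes I_{\mathcal M_\pi}\,dm(\pi)$ [8, 8.6.6], and multiplication by $\chi_N$ defines its **spectral measure** $\Pi_V(N)$.

For $N$ open, $\Pi_V(N)$ is the strong limit of $V(c_k)$, where $(c_k)$ is an approximate unit of the ideal of $C^*(G)$ with spectrum $N$. Open sets generate the Borel structure. Hence intertwining operators intertwine spectral measures, and
$$V=\int^\oplus V_y\,d\mu(y)\quad\Longrightarrow\quad \Pi_V(N)=\int^\oplus\Pi_{V_y}(N)\,d\mu(y). \tag{2}$$

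We need two kinds of multiplicity subspace. For $G$ of type I, put $L(V)=\int^\oplus e_\pi\otimes\mathcal M_\pi\,dm(\pi)$. Since each $\pi$ is irreducible, $\xi\in L(V)$ if and only if
$$\langle\xi,\Pi_V(N)V(g)\xi\rangle=\int_N\langle e_\pi,\pi(g)e_\pi\rangle\,d\langle\xi,\Pi_V(\pi)\xi\rangle\qquad\forall N,g. \tag{3}$$
For $G$ arbitrary, $U$ irreducible and $u\in\mathcal H$ a unit vector, put $L_u(V)=\{Wu: W\in\mathrm{Hom}_G(U,V)\}$. Then $\xi\in L_u(V)$ if and only if
$$\langle\xi,V(g)\xi\rangle=\|\xi\|^2\langle u,U(g)u\rangle\qquad\forall g. \tag{4}$$

**Lemma 1.1.** *Let $V=\int^\oplus V_y\,d\mu(y)$. Then $\xi\in L(V)$ if and only if $\xi(y)\in L(V_y)$ for almost all $y$. The same holds for $L_u$.*

**Proof.** Sufficiency follows by integrating (3) or (4). Conversely, both subspaces are invariant under the commutant of $V$, so with $\xi$ they contain $\chi_B\xi$ for every measurable $B$. The identity for $\xi(y)$ therefore holds after integration over any $B$, hence almost everywhere for fixed $g$ and $N$. It suffices to let $g$ run over a countable dense set and $N$ over a countable generating algebra. ∎

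## 2. Existence of covariant POM's

**Theorem 2.1.** *For every $G$, $\Omega$ and $U$ the following are equivalent.*

*(a) $U$ admits a covariant POM based on $\Omega$.*

*(b) If $(a_n)$ is a sequence of positive contractions in $C^*(G)$ and $V(a_n)\to0$ strongly for every irreducible system $(V,P)$, then $U(a_n)\to0$ strongly.*

*If $G$ is of type I, they are also equivalent to:*

*(c) $\Pi_U(N)=0$ for every Borel set $N\subset\widehat G$ such that $\Pi_V(N)=0$ for all irreducible systems $(V,P)$.*

*If $U$ is irreducible, they are also equivalent to:*

*(d) $U$ is contained in $V$ for some irreducible system $(V,P)$.*

**Remark 2.2.** We call the sets in (c) **$\Omega$-negligible**. If $\Omega=G/H$ with $H$ compact, they are the null sets of the regular representation, and (d) is square-integrability. For noncompact $H$ the irreducible systems may give uncountably many mutually singular measure classes, so no single measure need play this role.

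The proof rests on the following noncommutative form of Rainwater's lemma [14]. Related C\*-algebraic versions appear in [7].

**Lemma 2.3.** *Suppose $\mathrm{Hom}_G(U,V)=0$ for every system $(V,P)$. Then there are positive contractions $a_n\in C^*(G)$ such that*

1. *$\sum_n\langle u,(I-U(a_n))u\rangle<\infty$ for a total set of vectors $u$;*
2. *in every system, $\sum_n\langle\xi,V(a_n)\xi\rangle<\infty$ for a dense set of vectors $\xi$.*

**Proof.** Let $V_\infty$ be the representation of $G$ in the universal representation of $\mathfrak A$. The latter is a direct sum of cyclic, hence separable, representations, so $U$ and $V_\infty$ are disjoint. Thus $I\oplus0$ lies in the von Neumann algebra generated by $U\oplus V_\infty$. Kaplansky's density theorem gives a net of positive contractions $a_i\in C^*(G)$ with $U(a_i)\to I$ and $V_\infty(a_i)\to0$ strongly.

Fix a strictly positive element $b\in\mathfrak A$ and an injective density operator $T_0$ on $\mathcal H$. Every state of $\mathfrak A$ is a vector state in the universal representation. Therefore
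$$\big(ba_ib,\ 1-\operatorname{tr}T_0U(a_i)\big)\longrightarrow0$$
weakly in the Banach space $\mathfrak A\oplus\mathbb C$. By Mazur's theorem there are convex combinations $a_n$ of the $a_i$ with
$$\|ba_nb\|\le2^{-n},\qquad \operatorname{tr}T_0(I-U(a_n))\le2^{-n}.$$
The eigenvectors of $T_0$ satisfy 1. In any system the range of $b$ is dense, and its vectors satisfy 2. ∎

**Proof of Theorem 2.1.** Assume (a). By (1), $U$ is contained in a direct integral $V=\int^\oplus V_y\,d\mu(y)$ with $(V_y,P_y)$ irreducible. Dominated convergence gives (b), and (2) gives (c). If $U$ is irreducible, then $L_u(V)\neq0$, and Lemma 1.1 gives (d). Also (d) implies (a), by (1).

Assume now that (a) fails. Take a maximal orthogonal family of nonzero closed invariant subspaces of $\mathcal H$, each carrying a covariant POM. Their sum carries one too, so its orthogonal complement is not zero. Let $U_0$ be the restriction of $U$ to this complement. By polar decomposition, (1) and maximality, $\mathrm{Hom}_G(U_0,V)=0$ for every system.

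Apply Lemma 2.3 to $U_0$. Since $\|A\xi\|^2\le\langle\xi,A\xi\rangle$ for $0\le A\le I$, we get $U_0(a_n)\to I$ and $V(a_n)\to0$ strongly for every system. So (b) fails.

If $G$ is of type I, consider the Borel set
$$N=\{\pi\in\widehat G:\ \pi(a_n)\to I\text{ strongly}\}.$$
Given a system, write $V=\int^\oplus\pi\otimes I\,dm(\pi)$ with nonzero fibres, and choose a dense sequence $(\xi_k)$ satisfying item 2 of the lemma. For $m$-almost all $\pi$ the vectors $\xi_k(\pi)$ are total in the fibre and, by monotone convergence,
$$\sum_n\langle\xi_k(\pi),(\pi(a_n)\otimes I)\xi_k(\pi)\rangle<\infty\qquad\forall k.$$
Hence $\pi(a_n)\to0$ strongly for $m$-almost all $\pi$, and $\Pi_V(N)=0$. The same argument applied to item 1 gives $\Pi_{U_0}(N)=I$. So (c) fails. ∎

## 3. Characterisation of covariant POM's

Choose a countable family $(u_j)_{j\in J}$ in $\mathcal H$ such that $\sum_j\|u_j\|^2=1$ and the vectors $U(g)u_j$ are total. Let $\mathfrak A_J$ be the tensor product of $\mathfrak A$ with the compact operators on $\ell^2(J)$. Denote by $\varepsilon_j$ the basis of $\ell^2(J)$ and by $e_{ij}$ its matrix units.

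The first step is a form of the standard correspondence between covariant positive maps and positive functionals on a crossed product. Castrigiano and Henrichs [4] used this approach for POM's.

**Proposition 3.1.** *The formula*
$$\langle U(g)u_i,E(f)U(g')u_j\rangle=\psi(v_g^*fv_{g'}\otimes e_{ij}),\qquad f\in C_0(\Omega), \tag{5}$$
*defines an affine bijection between the covariant POM's $E$ and the states $\psi$ of $\mathfrak A_J$ such that*
$$\psi(v_g\otimes e_{ij})=\langle u_i,U(g)u_j\rangle\qquad\forall g,i,j. \tag{6}$$

**Proof.** If $E$ is as in (1), the vector state of $\sum_jWu_j\otimes\varepsilon_j$ satisfies (5) and (6).

Conversely, the GNS representation of a state $\psi$ is the tensor product of a system $(V,P)$ with the identity representation on $\ell^2(J)$. Write its cyclic vector as $\sum_j\xi_j\otimes\varepsilon_j$. Then (6) says exactly that $U(g)u_j\mapsto V(g)\xi_j$ extends to an intertwining isometry $W$, and $W^*PW$ satisfies (5).

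Finally, (5) determines $E$ from $\psi$ because the $U(g)u_j$ are total. It determines $\psi$ from $E$ because the $fa\otimes e_{ij}$ with $a\in C_c(G)$ are total in $\mathfrak A_J$. ∎

Suppose $\mathfrak A$ is of type I, and fix a Borel field of irreducible systems $(V_s,P_s)$ in spaces $\mathcal K_s$, $s\in\widehat{\mathfrak A}$. Every state of $\mathfrak A_J$ then has the form
$$\psi(x)=\int\operatorname{tr}(T_sx_s)\,d\mu(s). \tag{7}$$
Here $\mu$ is a probability measure on $\widehat{\mathfrak A}$, $T_s$ is a measurable field of density operators on $\mathcal K_s\otimes\ell^2(J)$, and $x_s$ represents $x$ on this space. To see this, decompose the GNS representation and take partial traces over the multiplicity spaces.

The measure $\mu$ is unique, and $T_s$ is unique $\mu$-almost everywhere. Indeed, for any finite measure $\mu'$, the representation $\int^\oplus s\,d\mu'(s)$ generates all decomposable operators [8, §8.6].

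If $G$ is also of type I, write
$$U=\bigoplus_{j\in J}\int^\oplus_{\widehat G}\pi\,d\rho_j(\pi),\qquad\sum_j\rho_j(\widehat G)=1.$$
We take for $u_j$ the field $(e_\pi)$ in the $j$-th summand, for which it is cyclic.

**Theorem 3.2.** *Let $G$ and $\mathfrak A$ be of type I. The formula*
$$\langle U(g)u_i,E(X)U(g')u_j\rangle=\int\operatorname{tr}\big[T_s\big(V_s(g)^*P_s(X)V_s(g')\otimes e_{ij}\big)\big]\,d\mu(s)$$
*defines a bijection between the covariant POM's and the pairs $(\mu,T)$ as in (7) such that $T_s$ has range in $L(V_s)\otimes\ell^2(J)$ for almost all $s$, and*
$$\int\operatorname{tr}\big[T_s(\Pi_{V_s}(N)\otimes e_{ij})\big]\,d\mu(s)=\delta_{ij}\,\rho_j(N)\qquad\forall N,i,j. \tag{8}$$

**Proof.** By Proposition 3.1 and (7), we must show that these two conditions are equivalent to (6). Put
$$(V^\mu,P^\mu)=\int^\oplus(V_s\otimes I_{\ell^2},P_s\otimes I_{\ell^2})\,d\mu(s).$$
Regarding the Hilbert–Schmidt operators $T_s^{1/2}$ as tensors, we get vectors $\xi_j$ in the space of $V^\mu$ such that
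$$\operatorname{tr}[T_s(A\otimes e_{ij})]=\langle\xi_i(s),(A\otimes I)\xi_j(s)\rangle\qquad\forall A\in\mathcal L(\mathcal K_s).$$
By Lemma 1.1 and (2), the two conditions become
$$\xi_j\in L(V^\mu),\qquad\langle\xi_i,\Pi_{V^\mu}(N)\xi_j\rangle=\delta_{ij}\rho_j(N). \tag{9}$$

If (6) holds, then $\xi_j=Wu_j$ for an intertwining isometry $W$. The $u_j$ satisfy (9) with $U$ in place of $V^\mu$, and $W$ preserves (3) and intertwines the spectral measures. So (9) holds.

Conversely, (9) and the polarised form of (3) give
$$\langle\xi_i,V^\mu(g)\xi_j\rangle=\delta_{ij}\int\langle e_\pi,\pi(g)e_\pi\rangle\,d\rho_j(\pi)=\langle u_i,U(g)u_j\rangle,$$
which is (6). ∎

**Remark 3.3.** Condition (9) can be solved in closed form. Identify $L(V^\mu)$ with $L^2(\widehat G,m;\ell^2)$. Then (9) says that each $\rho_j$ has a density $\alpha_j$ with respect to $m$, and that $\xi_j=\alpha_j^{1/2}h_j$, where the vectors $h_j(\pi)$ with $\alpha_j(\pi)>0$ are orthonormal. For abelian $G$ and $\Omega=G/H$, these are the densities and fields of isometries of [17, Theorem 2.4.3].

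## 4. The case of an irreducible representation

Let $U$ be irreducible, and fix a unit vector $u$. By Schur's lemma, $\mathrm{Hom}_G(U,V)$ is a Hilbert space with $\langle W,W'\rangle I=W^*W'$. We identify it with $L_u(V)$ by $W\mapsto Wu$.

The pure state $\omega_u=\langle u,U(\cdot)u\rangle$ of $C^*(G)$ has a support projection in $C^*(G)^{**}$. Let $p$ be its image under the canonical normal homomorphism $C^*(G)^{**}\to\mathfrak A^{**}$.

**Theorem 4.1.** *Let $U$ be irreducible, and let $G$ and $\Omega$ be arbitrary.*

1. *The covariant POM's form a convex set affinely isomorphic to the normal state space of $p\mathfrak A^{**}p$.*
2. *Its extreme points are the POM's $W^*PW$ with $(V,P)$ irreducible and $W$ a unit vector of $\mathrm{Hom}_G(U,V)$. The POM determines the class of $(V,P)$, and then $W$ up to a phase.*
3. *If $\mathfrak A$ is of type I, the covariant POM's correspond bijectively to the pairs $(\mu,T)$, where $\mu$ is a probability measure on $\widehat{\mathfrak A}$ and $T_s$ is a measurable field of density operators on $\mathrm{Hom}_G(U,V_s)$, defined $\mu$-almost everywhere. If $T_s=\sum_kt_k(s)|W_k(s)\rangle\langle W_k(s)|$, then*
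$$E(X)=\int\sum_kt_k(s)\,W_k(s)^*P_s(X)W_k(s)\,d\mu(s).$$

**Proof.** Use Proposition 3.1 with the single vector $u$. Condition (6) says that $\psi$ restricts to $\omega_u$ on $C^*(G)$. The support of a pure state is a minimal projection, so this is equivalent to $\psi(p)=1$. This proves 1.

The states with $\psi(p)=1$ form a face of the state space of $\mathfrak A$. Its extreme points are thus the pure states it contains. By (4), these are the states defined by unit vectors of $L_u(V)$ in irreducible systems. Uniqueness of the GNS construction completes 2.

For 3, write $\psi$ as in (7), and form the vector $\xi$ as in the proof of Theorem 3.2. Then (6) says $\xi\in L_u(V^\mu)$. By Lemma 1.1 this means that $T_s$ has range in $L_u(V_s)$ for almost all $s$. The formula for $E$ is (5). ∎

Item 2 can also be deduced from the extremality criterion of [11]. For $\Omega=G/H$ with $H$ compact, the pair $(\mu,T)$ is the isotypic decomposition of the $H$-invariant density operator in [17, Theorem 3.4.2]. We now identify what replaces that operator when $H$ is not compact.

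Let $U$ be square-integrable, and let $\lambda$ be the left regular representation. Let $\Sigma:\mathcal H\otimes\mathcal H^*\to L^2(G)$ be the Duflo–Moore isometry onto the isotypic space of $U$ [17, Proposition 3.1.1]. Put $\Sigma_v=\Sigma(v\otimes\cdot)$, so that
$$\lambda(g)\Sigma_v=\Sigma_{U(g)v},\qquad\Sigma_v^*\Sigma_w=\langle v,w\rangle I.$$
Functions on $G/H$ act on $L^2(G)$ by multiplication. Define
$$\mathfrak B_H=\overline{\operatorname{span}}\,\{\Sigma_v^*f\Sigma_w:\ f\in C_0(G/H),\ v,w\in\mathcal H\}\subset\mathcal L(\mathcal H^*).$$
The generators are localisation operators with $H$-invariant symbols. The construction is analogous to Rieffel's generalised fixed point algebra [16].

**Theorem 4.2.** *Let $G$ be connected, $U$ square-integrable and $H$ any closed subgroup. Then $\mathfrak B_H$ is a C\*-algebra. The formula*
$$\langle v,E_\varphi(f)w\rangle=\varphi(\Sigma_v^*f\Sigma_w) \tag{10}$$
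*is an affine bijection from its states $\varphi$ onto the covariant POM's on $G/H$ whose minimal dilation is induced from a representation weakly contained in the regular representation of $H$. If $H$ is amenable, these are all the covariant POM's.*

**Proof.** We first show that the projection $q=\Sigma_u\Sigma_u^*$ lies in $C_r^*(G)$. By Green's theorem [10], a square-integrable factor representation of a connected group is normal (traceable), and its kernel is an open point of $\operatorname{Prim}C_r^*(G)$. The ideal $\mathfrak J$ associated to this point is simple, and $U$ is faithful on it. An irreducible normal representation contains the compact operators in its image, so $U(\mathfrak J)$ is the algebra of compact operators. The essential subspace of $\mathfrak J$ in $L^2(G)$ is therefore the isotypic space of $U$. Hence $q$ is the element of $\mathfrak J$ that $U$ maps to $|u\rangle\langle u|$.

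The representation $\lambda$ and the multiplication operators form the system induced from the regular representation of $H$. Let $\mathfrak A_r$ be the image of $\mathfrak A$ in this system. It is the closed span of the operators $\lambda(a)^*f\lambda(a')$, and $q$ is one of its multipliers. Since
$$\Sigma_u^*\lambda(a)^*f\lambda(a')\Sigma_u=\Sigma_{U(a)u}^*\,f\,\Sigma_{U(a')u},$$
the map $x\mapsto\Sigma_u^*x\Sigma_u$ is an isomorphism of $q\mathfrak A_rq$ onto $\mathfrak B_H$. The states $\varphi$ of $\mathfrak B_H$ thus correspond bijectively, by $\psi(x)=\varphi(\Sigma_u^*x\Sigma_u)$, to the states $\psi$ of $\mathfrak A_r$ with $\psi(q)=1$.

The condition $\psi(q)=1$ is equivalent to (6), because $q\lambda(g)q=\langle u,U(g)u\rangle q$ and $\omega_u(q)=1$. Then (5) becomes (10).

Finally, the GNS representation of the state associated to a POM is the minimal dilation of that POM. So the state factors through $\mathfrak A_r$ exactly under the stated weak containment. For amenable $H$ this always holds. ∎

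**Remark 4.3.** Connectedness was used only to get $q\in C_r^*(G)$. Amenability cannot be dropped from the last assertion. A discrete series representation of $SL(2,\mathbb R)$ occurring in $L^2(G/H)$, with $H$ a cocompact lattice, has a covariant POM whose minimal dilation is induced from the trivial representation of the nonamenable group $H$.

## 5. Examples

### 5.1 A nontransitive action

Let $G=\mathbb R^3$ act on the space $\Omega$ of affine planes. Continuous functions of the normal direction are invariant, so they act as scalars in an irreducible system. Such a system therefore lives on one orbit, and its spectral measure is equivalent to Lebesgue measure on an affine line in $\widehat G$. All lines occur.

The $\Omega$-negligible sets are thus the Borel sets meeting every line in a null set. By Theorem 2.1, the diagonal representation in $L^2$ of a sphere has no covariant POM. The one in $L^2$ of a one-sheeted hyperboloid has one, by Fubini's theorem along the rulings.

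### 5.2 Exponential groups

Let $G$ be an exponential solvable Lie group and $H$ a closed connected subgroup. Both are of type I, and their duals are their spaces of coadjoint orbits. Let $r:\mathfrak g^*\to\mathfrak h^*$ be the restriction map.

By Fujiwara's theorem [9, Chapter 8], the spectral measure class of $\operatorname{ind}_H^G\sigma$, $\sigma\in\widehat H$, is the image of the Lebesgue class of the manifold $r^{-1}(\mathcal O_\sigma)$. The multiplicity of $\pi$ is the number $n(\pi,\sigma)$ of $H$-orbits in $\mathcal O_\pi\cap r^{-1}(\mathcal O_\sigma)$. As $H$ permutes the fibres of $r$ over $\mathcal O_\sigma$ transitively, an invariant Borel set is null in $r^{-1}(\mathcal O_\sigma)$ exactly when it is null in each of these fibres. Theorems 2.1 and 4.1 now give the following.

**Corollary 5.1.** *$U$ admits a covariant POM on $G/H$ if and only if $\Pi_U$ vanishes on every invariant Borel subset of $\mathfrak g^*$ that is Lebesgue null in each coset of $\mathfrak h^\perp$.*

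*If $U=\pi$ is irreducible, the covariant POM's correspond bijectively to the pairs formed by a probability measure on $\widehat H$, concentrated on those $\sigma$ for which $\mathcal O_\pi$ has positive measure in $r^{-1}(\mathcal O_\sigma)$, and a measurable field of density matrices of order $n(\pi,\sigma)$.*

### 5.3 Quotients of phase space

Let $D$ be the Weyl representation of $\mathbb R^2$ in $L^2(\mathbb R)$. Define characters $\eta_z$ by $D(z)D(g)D(z)^*=\eta_z(g)D(g)$. Then $\eta_z\Sigma=\Sigma\,(D(z)\otimes\overline{D(z)})$.

For a closed subgroup $H$, put $H^\perp=\{z:\eta_z|_H=1\}$. The functions $\int_{H^\perp}k(z)\eta_z\,dz$ with $k\in L^1(H^\perp)$ are dense in $C_0(\mathbb R^2/H)$. Hence $\mathfrak B_H$ is the closure of the set of operators $\int_{H^\perp}k(z)\overline{D(z)}\,dz$.

If $H$ is the group of boosts, then $\mathfrak B_H\cong C_0(\mathbb R)$. We recover the classification of position observables by probability measures [17, Proposition 4.3.1]. If $H$ is a lattice, the covariant POM's on the torus $\mathbb R^2/H$ are the states of a rotation algebra, which in general is not of type I.

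## 6. Coexistence of position and momentum observables

Let $\mathsf Q$ and $\mathsf P$ be the canonical operators in $L^2(\mathbb R)$. Position and momentum observables are the POM's $E_\rho(X)=\rho(X-\mathsf Q)$ and $F_\nu(X)=\nu(X-\mathsf P)$, where $\rho$ and $\nu$ are probability measures. They are **coexistent** if their ranges lie in the range of a single POM.

Let $\mathcal S$ be the set of density operators, and let $\rho_T$, $\nu_T$ be the position and momentum distributions of $T\in\mathcal S$. We use two results of [17, §5.2], up to a conjugation of $T$ by parity.

- The $D$-covariant POM's on $\mathbb R^2$ are labelled bijectively and affinely as $\Gamma_T$, $T\in\mathcal S$, and $\Gamma_T$ has margins $E_{\rho_T}$ and $F_{\nu_T}$.
- $E_\rho$ and $F_\nu$ are jointly measurable if and only if $(\rho,\nu)=(\rho_T,\nu_T)$ for some $T\in\mathcal S$.

**Theorem 6.1.** *$E_\rho$ and $F_\nu$ are coexistent if and only if there is a Borel probability measure $m$ on $\mathcal S$ such that, for all real $\phi\in L^1(\mathbb R)$,*
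$$\|\phi*\rho\|_1\le\int\|\phi*\rho_T\|_1\,dm(T),\qquad\|\phi*\nu\|_1\le\int\|\phi*\nu_T\|_1\,dm(T). \tag{11}$$

**Proof.** All the convolutions have the same integral. So we may replace each norm in (11) by the integral of the positive part. Note also that $E_\rho(f)$ is a function of $\mathsf Q$, whose integral against $\phi$ is $\int f\,(\phi*\rho)$.

*Sufficiency.* The functions $\int E_{\rho_T}(f(T,\cdot))\,dm(T)$, with $f$ Borel and $0\le f\le1$, form a weak\* compact convex subset of $L^\infty(\mathbb R)$. Its support function is $\phi\mapsto\iint(\phi*\rho_T)_+\,dx\,dm$. By (11) and the Hahn–Banach theorem it contains every $E_\rho(X)$. The POM $dm(T)\,d\Gamma_T(q,p)\,dt$ on $\mathcal S\times\mathbb R^2\times[0,1]$ then takes the value $E_\rho(X)$ on a set $\{t\le f(T,q)\}$. Likewise it takes every value $F_\nu(X)$.

*Necessity.* We first construct a covariant POM by averaging, an idea used by Werner [18] for joint observables.

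Enumerate as $X_n$ the finite unions of bounded rational intervals. Let $Y=\{y\in L^\infty(\mathbb R):0\le y\le1\}$ with the weak\* topology, and let $\Omega=Y^{\mathbb N}\times Y^{\mathbb N}$, with points $((y_n),(y_n'))$. This space is compact and metrisable. We let $(q,p)$ translate each $y_n$ by $q$ and each $y'_n$ by $p$. Let $\mathcal C$ be the set of POM's $M$ on $\Omega$ such that
$$\int_\Omega\Big(\int k\,y_n\Big)dM=\int k(t)E_\rho(X_n+t)\,dt\qquad\forall n,\ \forall k\in L^1(\mathbb R), \tag{12}$$
and such that the same holds for $y'_n$ and $F_\nu$. As a set of maps on $C(\Omega)$, $\mathcal C$ is convex and compact for pointwise weak operator convergence.

To see that $\mathcal C$ is not empty, let the range of a POM $\Lambda$ contain those of $E_\rho$ and $F_\nu$. For $\epsilon>0$ and $t\in\epsilon\mathbb Z$, choose sets $Z_{n,t}$ with $\Lambda(Z_{n,t})=E_\rho(X_n+t)$. To an outcome $z$ of $\Lambda$ assign the step functions $y_n(t)=\chi_{Z_{n,\epsilon\lfloor t/\epsilon\rfloor}}(z)$, and define $y_n'$ similarly. The image of $\Lambda$ satisfies (12) with the translate of $X_n$ rounded. Since $t\mapsto E_\rho(X_n+t)$ and $t\mapsto F_\nu(X_n+t)$ are strongly continuous, any cluster point as $\epsilon\to0$ lies in $\mathcal C$.

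The commuting affine maps $M\mapsto D(g)M(g^{-1}[\cdot])D(g)^*$ preserve $\mathcal C$. By the Markov–Kakutani theorem, $\mathcal C$ contains a covariant $M$.

Next we find a cross section. Letting $k\uparrow1$ in (12) gives $\int\|y_n\|_1dM=|X_n|\,I$, so every $y_n$ is integrable almost surely. Taking for $k$ a probability density and letting $X_n$ increase to $\mathbb R$ along a subsequence shows that almost surely some $y_n$ is nonzero. The same holds for the $y'_n$.

On the invariant Borel set $\Omega_0$ where all this happens, let $c$ be the pair formed by the least medians of the first nonzero $y_n$ and of the first nonzero $y'_n$. The map $c:\Omega_0\to\mathbb R^2$ is Borel and equivariant. Thus $\Omega_0\cong\mathbb R^2\times c^{-1}(0)$, with $\mathbb R^2$ acting on the first factor.

For Borel $B\subset c^{-1}(0)$, irreducibility of $D$ gives $M(\mathbb R^2\times B)=m(B)I$ for a probability measure $m$. Hence $M(\cdot\times B)=\Gamma_{T(B)}$ for a unique $T(B)\ge0$ of trace $m(B)$, where $\Gamma$ is extended linearly. By uniqueness $T(\cdot)$ is additive. By the Radon–Nikodým property of the trace class, it has a density $z\mapsto T_z\in\mathcal S$. So $dM=d\Gamma_{T_z}\,dm(z)$.

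If $k$ is a probability density, (12) now reads
$$E_\rho(k*\chi_{X_n})=\int E_{\rho_{T_z}}(f_z)\,dm(z)\qquad\text{with }0\le f_z\le1.$$
Integrating against $\phi$, we get
$$\int(k*\chi_{X_n})(\phi*\rho)\le\iint(\phi*\rho_{T_z})_+\,dx\,dm(z).$$
Let $k$ run over an approximate identity and take the supremum over $n$. This gives the first inequality in (11), for the image of $m$ under $z\mapsto T_z$. The second follows in the same way. ∎

The inequalities (11) are of the kind used to compare statistical experiments by testing problems [1, 13].

**Corollary 6.2.** *If $E_\rho$ and $F_\nu$ are coexistent, then $\operatorname{Var}(\rho)\operatorname{Var}(\nu)\ge\frac14$.*

**Proof.** Take $\phi(x)=L^{-1}\chi_{[0,L]}(x)\cos kx$ in (11), with $k\neq0$, and let $L\to\infty$. This gives $|\hat\rho(k)|\le\int|\hat\rho_T(k)|\,dm$ for the characteristic functions. Now $\operatorname{Var}(\rho)=\lim_{k\to0}k^{-2}(1-|\hat\rho(k)|^2)$ in $[0,\infty]$. Jensen's inequality and Fatou's lemma give $\operatorname{Var}(\rho)\ge\int\operatorname{Var}(\rho_T)\,dm>0$, and similarly for $\nu$. The claim follows from the Cauchy–Schwarz inequality and $\operatorname{Var}(\rho_T)\operatorname{Var}(\nu_T)\ge\frac14$. ∎

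Reeb, Reitzner and Wolf [15] showed, by mixing two measurements in dimension three, that coexistence does not imply joint measurability for general observables. We use the same mixing device to show that the implication fails even for position and momentum.

Put $\zeta=e^{2\pi i/7}$, $\ell=\sqrt{2\pi/7}$ and $\kappa(x)=\lfloor x/\ell\rfloor\bmod7$. Let $\tau$ be the uniform distribution on $A=\{0,3,5,6\}\subset\mathbb Z_7$.

**Lemma 6.3.** *There is a neighbourhood $\mathcal N$ of $\tau$ such that no $T\in\mathcal S$ has both $\kappa_*\rho_T$ and $\kappa_*\nu_T$ in $\mathcal N$.*

**Proof.** The unitaries $C_1=\zeta^{\kappa(\mathsf Q)}$ and $C_2=\zeta^{\kappa(\mathsf P)}$ have seventh power $I$. The second is the product of $e^{i\ell\mathsf P}$ and an $\ell$-periodic function of $\mathsf P$. This last factor is a function of the translation $e^{7i\ell\mathsf P}$, so it commutes with $C_1$. Hence $C_2C_1=\zeta C_1C_2$, and $C_1,C_2$ generate a copy of the $7\times7$ matrices.

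Restricting $T$ to this algebra, we see that $\kappa_*\rho_T$ and $\kappa_*\nu_T$ are the distributions of a density matrix on $\mathbb C^7$ in the standard and Fourier bases. By compactness, it suffices to show that they cannot both equal $\tau$.

If they did, every vector $c$ in the range of the density matrix would be supported in $A$ and satisfy $\sum_kc_k\zeta^{-jk}=0$ for $j=1,2,4$. Put $\theta=\zeta^{-3}+\zeta^{-5}+\zeta^{-6}$, so that $|\theta|^2=2$. One solution is $(c_0,c_3,c_5,c_6)=(-\theta,1,1,1)$.

If a solution has $c_0=0$, the polynomial $c_3+c_5x^2+c_6x^3$ is a multiple of $\prod_{j=1,2,4}(x-\zeta^{-j})$. The linear coefficient of this product is $\theta\ne0$, so $c=0$. The solution is therefore unique up to a factor. Its distribution is $(\frac25,\frac15,\frac15,\frac15)\neq\tau$, a contradiction. ∎

**Theorem 6.4.** *There is a probability measure $\rho$ such that $E_\rho$ and $F_\rho$ are coexistent but not jointly measurable.*

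**Proof.** For $0<\delta<1$ put $w=\frac74(1-\delta)\,\chi_A\circ\kappa+\delta$. This function has period $7\ell$ and mean $1$. Let $\gamma$ be the probability measure with density $w/(7n\ell)$ on $[0,7n\ell]$.

Let $\psi$ be the normalised dilate, by a factor $R$, of a fixed even unit vector supported in $[-1,1]$. Denote by $\alpha$ and $\beta$ its position and momentum distributions. Those of $\hat\psi$ are then $\beta$ and $\alpha$. We set $\rho=\gamma*\beta$.

The distribution $\kappa_*\rho$ does not depend on $n$. It tends to $\kappa_*\gamma$ as $R\to\infty$, because $\beta$ tends weakly to the Dirac measure at $0$. Also $\kappa_*\gamma\to\tau$ as $\delta\to0$. Fix $\delta$ and $R$ with $\kappa_*\rho\in\mathcal N$. By Lemma 6.3, $E_\rho$ and $F_\rho$ are not jointly measurable.

Since $|A\cap(A+j)|=2$ for $j\neq0$, the mean of $|w-w(\cdot+t)|$ is at most $1-\delta$ for $t\in\ell\mathbb Z$. It is affine in $t$ between these points, so the bound holds for all $t$. Hence, for $n$ large,
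$$|\gamma(X-t)-\gamma(X)|\le\tfrac12\qquad\text{for all Borel }X\text{ and }|t|\le2R. \tag{13}$$

Given $X$, put $h(q)=\gamma(X-q)$ and
$$f_1(x)=\min\Big\{1,\ 2\min_{|y-x|\le R}h(y)\Big\},\qquad f_2(q)=2h(q)-\int f_1(q+y)\,d\alpha(y).$$
By (13), $2h(q)-1\le f_1(x)\le2h(q)$ whenever $|x-q|\le R$. As $\alpha$ is supported in $[-R,R]$, both $f_1$ and $f_2$ take values in $[0,1]$. Integrating the definition of $f_2$ against $\phi*\beta$, we find
$$2\int_X\phi*\rho=\int f_1\,(\phi*\alpha*\beta)+\int f_2\,(\phi*\beta)\le\int(\phi*\alpha)_++\int(\phi*\beta)_+.$$
The supremum over $X$ gives both inequalities in (11), with $m$ giving weight $\frac12$ to each of the pure states $\psi$ and $\hat\psi$. ∎

## 7. Conclusions

Theorem 2.1 decides the existence of covariant POM's without any hypothesis on the group, the action or the representation beyond those of section 1. Theorems 3.2 and 4.1 classify the solutions in terms of the irreducible systems alone.

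These theorems do not compute how the representations $V_s$ decompose. This input cannot be avoided, since by Theorem 4.1 the spaces $\mathrm{Hom}_G(U,V_s)$ parametrise the extreme solutions. It is available for exponential groups, and Theorem 4.2 encodes it in a concrete algebra.

For reducible $U$ outside the type I setting, we have only the implicit parametrisation of Proposition 3.1. We also do not know whether, for amenable $H$, formula (10) describes all covariant POM's when $\Sigma_u\Sigma_u^*\notin C_r^*(G)$.
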